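\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\overline u}}
\newcommand{\bv}{{\overline v}}
\newcommand{\be}{{\overline e}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Boundary stabilization of linearized cross-diffusion systems in a moving
domain: a proof by one commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cauvin-Vila, Ehrlacher and Hayat proved that a cross-diffusion system on a
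growing interval, linearized at a uniform state, can be stabilized from the
boundary at any exponential rate and in any finite time. We give one short proof
of both results. The backstepping transformation is obtained as the exponential
of an elementary operator that maps solutions to solutions. No kernel equation
has to be solved, the inverse is found by changing a sign, and finite-time
stabilization needs no iteration in time. The diffusion matrix is not
diagonalized, so the symmetry assumption on the mobility matrix can be dropped.
\end{abstract}

\section{Introduction}

Bakhta and Ehrlacher~\cite{BE} model the growth of a thin film by vapor
deposition with a cross-diffusion system, controlled through the fluxes of the
$n+1$ species at the surface of the film. Constant fluxes are compatible with a
uniform composition $\bu\in\R^n$ and a thickness
\[
  \be(t)=\be_0+\bv t,\qquad \be_0,\bv>0 .
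\]
To first order, a perturbation $u(t,x)\in\R^n$ of the composition obeys
\begin{equation}\label{eq:lin}
  \left\{
  \begin{aligned}
    u_t-Au_{xx}&=0, && t>0,\ 0<x<\be(t),\\
    Au_x(t,\be(t))+\bv u(t,\be(t))&=\psi(t), && t>0,\\
    Au_x(t,0)&=0, && t>0,\\
    u(0,x)&=u^0(x), && 0<x<\be_0,
  \end{aligned}
  \right.
\end{equation}
where $A$ is the diffusion matrix at $\bu$ and $\psi$ is the control.
Cauvin-Vila, Ehrlacher and Hayat~\cite[Theorems 2 and 3]{CEH} constructed
feedbacks that stabilize \eqref{eq:lin} at a prescribed exponential rate, or in a
prescribed time, for entropic systems with a symmetric mobility matrix.

Their proof uses backstepping and follows Coron and Nguyen~\cite{CN}. They
diagonalize $A$, then construct and estimate a direct and an inverse kernel by
energy methods for a wave equation. A duality computation transports weak
solutions to a damped target system. Finite-time stabilization comes from
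switching between infinitely many gains.

The present proof starts from an identity which, for $A=1$, reads as follows. If
$Nf(x)=\frac x2\int_0^xf$ and $f'(0)=0$, then
\begin{equation}\label{eq:ccr}
  (Nf)''-N(f'')=f .
\end{equation}
Hence $u\mapsto tu+Nu$ preserves the solutions of the heat equation with
$u_x(t,0)=0$, and so does its exponential $e^{\lambda t}e^{\lambda N}$, for every
real $\lambda$. On an interval of length $L\geq1$, the norm of $e^{-\lambda N}$
is at most $e^{CL\sqrt\lambda}$ for $\lambda\ge1$. Since $\be$ grows only
linearly, $e^{-\lambda t}e^{-\lambda N}$ turns uncontrolled solutions into
rapidly decaying ones when $\lambda$ is large. Inserting Gaussian weights in $N$
replaces $t$ by $Tt/(T-t)$, and the same argument then gives extinction at
time~$T$.

Several ingredients are known. The Volterra method for parabolic equations is
developed in~\cite{Liu,SK} and surveyed in~\cite{VABK}; see~\cite{LTG} for the
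heat equation in a moving domain. Closed-form Bessel kernels are due to
Smyshlyaev and Krstic~\cite{SK}, and matrix versions appear in~\cite{BPO}. In
transmutation theory such operators are named after Vekua, Erd\'elyi and
Lowndes~\cite{Sit}. On a fixed interval, explicit time-dependent kernels for a
damping that blows up at time $T$ were found by Espitia, Polyakov, Efimov and
Perruquetti~\cite{EPEP} and by Steeves, Krstic and Vazquez~\cite{SKV}. Our
kernels are variants of these, and we claim no novelty for the formulas.
Operators $f\mapsto p\int qf$, where $p$ and $q$ solve an equation and its
adjoint, are familiar from binary Darboux transformations~\cite{MS}. Other recent
routes to quantitative stabilization use Fredholm
transformations~\cite{GHMXZ} or modal decomposition~\cite{XXZ}; the latter again
reaches finite time by switching gains.

What we add is the use of the generator in place of the kernel. Substituting the
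known Bessel formulas into~\cite{CEH} would shorten the kernel estimates, but
would leave the inversion, the transport of weak solutions and the switching
argument. Here all three are replaced by the computation behind \eqref{eq:ccr},
and one crude bound serves for both the transformation and its inverse. We take
from~\cite{CEH} the setting, the form of the feedback and the idea of estimating
the target problem on a rescaled interval, but use none of its results. The only
result on parabolic equations that we quote is J.-L.~Lions' existence and
uniqueness theorem.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the
theorems. The transformation is described in Section~\ref{sec:back} and the
proofs are in Section~\ref{sec:proofs}. The appendices contain two routine facts
on weak solutions and the identification of our exponential feedback with that
of~\cite{CEH}.

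\section{Preliminaries}\label{sec:prelim}

This section isolates the property of $A$ that we need and introduces the space
on which the transformation acts.

\medskip
\noindent\textbf{Notations.}
Our $u,\psi,A$ are the $\delta u,\delta\psi,A(\bu)$ of~\cite{CEH}. Functions take
values in $\R^n$ unless the context says otherwise, and matrices carry the
operator norm. We set $U_S=\{0<t<S,\ 0<x<\be(t)\}$. At time $t$, the norms
$\|\cdot\|_{L^2}$ and $\|\cdot\|_{H^1}$ are taken on $(0,\be(t))$, and the spaces
$L^2(I;H^k)$ are defined accordingly. We write $u\in C(I;L^2)$ if
$t\mapsto u(t,\be(t)\,\cdot)$ is continuous into $L^2(0,1)$, and
$u_t\in L^2(I;(H^1)')$ if the distribution $u_t$ extends to a bounded linear form
on $L^2(I;H^1)$. Since $\be(t)\geq\be_0$, the trace inequality
$|f(\be(t))|\leq C\|f\|_{H^1}$ holds uniformly in $t$. Finally,
\[
  Pu=u_t-Au_{xx},\qquad Bu(t)=Au_x(t,\be(t))+\bv u(t,\be(t)).
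\]

\subsection{Entropic structure}

Our only assumption is the following.
\begin{itemize}
  \item[(A)] There is a symmetric positive definite matrix $H$ such that
  $z\cdot HAz>0$ for all $z\neq0$.
\end{itemize}
It holds under the assumptions of~\cite{CEH}, with $H$ the Hessian of the entropy
density at $\bu$. Indeed, hypothesis (H2) there gives the inequality, which
forces $H$ to be invertible, and $H$ is positive semi-definite by convexity. The
further assumption in~\cite{CEH}, which we do not make, is that the mobility
matrix $AH^{-1}$ is symmetric.

Multiplying $u$ and $\psi$ by $H^{1/2}$ replaces $A$ by $H^{1/2}AH^{-1/2}$. Our
kernels are power series in $A^{-1}$, so they are conjugated in the same way. In
the proofs we may therefore assume that, for some $c>0$,
\begin{equation}\label{eq:coercive}
  Az\cdot z\geq c|z|^2\qquad\text{for all }z\in\R^n .
\end{equation}

\subsection{Linearized system and control variables}

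As in~\cite{CEH}, the perturbation $\delta e$ of the thickness is decoupled from
\eqref{eq:lin} and has its own scalar control $\delta\theta$:
\begin{equation}\label{eq:thick}
  \delta e(t)=\delta e_0+\int_0^t\delta\theta .
\end{equation}

It is convenient to treat a solution of \eqref{eq:lin} and its flux as a pair.
For $0<S<\infty$, consider the Banach space
\[
  Y_S=\big(C([0,S];L^2)\cap L^2(0,S;H^1)\big)\times L^2(0,S)^n
\]
and, for $(u,\psi)\in Y_S$ and $w\in H^1(U_S)$, the continuous form
\[
  b(u,\psi;w)=\iint_{U_S}(u\cdot w_t-Au_x\cdot w_x)
  +\int_0^S\psi(t)\cdot w(t,\be(t))\,dt+\int_0^{\be_0}u(0,x)\cdot w(0,x)\,dx .
\]
A pair is an \emph{energy solution} if $b(u,\psi;w)=0$ whenever $w(S,\cdot)=0$.
By density, it suffices to test with smooth $w$ vanishing near $t=S$. Energy
solutions form a closed subspace $X_S$ of $Y_S$.

\section{Stabilization of the linearized system: main results}\label{sec:main}

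We recall the notions of solution and of stabilization used in~\cite{CEH}, and
then state the two theorems.

\subsection{Main definitions}

The controls are feedbacks $\delta\theta(t)=\Theta(t,\delta e(t))$ and
$\psi(t)=\Psi(t,u(t))$, where
\[
  \Psi(t,z)=K_l(t)z(\be(t))+H_{nl}(t)z,\qquad K_l(t)\in\R^{n\times n}.
\]
We abbreviate the second relation to $\psi=\Psi u$. For $0<T\leq\infty$, the
feedbacks are \emph{admissible on $[0,T)$} if
$\Theta\in L^1_{\rm loc}((0,T);C^0(\R))$ and, for every $S<T$:
\begin{itemize}
  \item[(P1)] $H_{nl}(t)$ is a bounded linear map from $L^2(0,\be(t))^n$ to
  $\R^n$ for almost every $t\leq S$;
  \item[(P2)] $z\mapsto H_{nl}(\cdot)z(\cdot)$ is bounded from $L^2(U_S)^n$ to
  $L^2(0,S)^n$;
  \item[(P3)] $K_l\in L^\infty(0,S)$.
\end{itemize}
If $T<\infty$, the feedbacks are set to zero for $t\geq T$.

\begin{definition}[Weak solution in $L^2$]\label{def:weak}
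A weak solution of \eqref{eq:lin} with feedback $\Psi$ is a function
$u\in C(\R_+;L^2)$ with $u_t\in L^2(\R_+;(H^1)')$ such that
\begin{equation}\label{eq:weak}
  \iint_{U_S}u\cdot(w_t+A^{\top}w_{xx})+\int_0^{\be_0}u^0\cdot w(0,\cdot)
  +\int_0^S H_{nl}(t)u(t)\cdot w(t,\be(t))\,dt=0
\end{equation}
for every $S>0$ and every $w\in L^2(0,S;H^2)\cap C([0,S];L^2)$ with
$w_t\in L^2(U_S)$, $w(S,\cdot)=0$ and, for almost every $t$,
\begin{equation}\label{eq:dual}
  w_x(t,0)=0,\qquad A^{\top}w_x(t,\be(t))=K_l(t)^{\top}w(t,\be(t)).
\end{equation}
\end{definition}

We call the closed loop \emph{well posed} if \eqref{eq:thick} defines $\delta e$
for each $\delta e_0\in\R$, and \eqref{eq:lin} has exactly one weak solution for
each $u^0\in L^2(0,\be_0)^n$.

\begin{definition}[Exponential stabilization]
Given $\mu>0$, the state $(\bu,\be)$ is $\mu$-exponentially stabilizable if some
feedbacks, admissible on $[0,\infty)$, give a well-posed closed loop in which
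\[
  \|u(t)\|_{L^2}\leq Ce^{-\mu t}\|u^0\|_{L^2},\qquad
  |\delta e(t)|\leq Ce^{-\mu t}|\delta e_0|,
\]
with $C$ independent of $t\geq0$ and of the data.
\end{definition}

\begin{definition}[Finite-time stabilization]
Given $0<T<\infty$, the state $(\bu,\be)$ is stabilizable in time $T$ if some
feedbacks, admissible on $[0,T)$, give a well-posed closed loop in which:
\begin{itemize}
  \item[i)] $\sup_{t\geq0}\|u(t)\|_{L^2}\to0$ as $\|u^0\|_{L^2}\to0$, and
  $\sup_{t\geq0}|\delta e(t)|\to0$ as $\delta e_0\to0$;
  \item[ii)] for all data, $\|u(t)\|_{L^2}\to0$ and $\delta e(t)\to0$ as
  $t\to T^-$.
\end{itemize}
\end{definition}

\begin{remark}
In the finite-time case the gains may blow up as $t\to T^-$. This convention is
left implicit in~\cite{CEH}: the feedback built in Section~5.4 there is defined
for $t<T$, and its local gain is $-\lambda_m\be(t)/2$ on $[t_m,t_{m+1})$, where
$t_m\to T$ and $\lambda_m\to\infty$.
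\end{remark}

\subsection{Main results}

One formula covers both cases. Fix $T\in(0,\infty]$ and put $\kappa=1/T$, with
$\kappa=0$ if $T=\infty$. For $0\leq t<T$, let
\[
  s=s(t)=\frac1{1-\kappa t},\qquad \tau=\tau(t)=ts(t),
  \qquad\text{so that}\quad s'=\kappa s^2,\quad \tau'=s^2 .
\]
With $\Phi(Z)=\sum_{m\geq0}\frac{Z^m}{m!\,(m+1)!}$ and $\lambda\in\R$, define
\begin{equation}\label{eq:kernel}
  k_\lambda(t;x,y)=-\frac{\lambda s^2x}{2}A^{-1}e^{\kappa R/s}\,\Phi(\lambda R),
  \qquad R=\frac{s^2(x^2-y^2)}{4}A^{-1},
\end{equation}
and
\begin{equation}\label{eq:feedback}
  \Psi_\lambda(t,z)=Ak_\lambda(t;\be(t),\be(t))\,z(\be(t))
  +\int_0^{\be(t)}(A\partial_xk_\lambda+\bv k_\lambda)(t;\be(t),y)\,z(y)\,dy .
\end{equation}
The kernel is smooth for $t<T$. Hence $\Psi_\lambda$ satisfies (P1)--(P3), with
the smooth local gain $K_l(t)=-\frac12\lambda s(t)^2\be(t)I$.

\begin{theorem}\label{thm:exp}
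Assume (A) and let $\mu>0$. Then $(\bu,\be)$ is $\mu$-exponentially stabilizable.
One can take $\Theta(t,w)=-\mu w$ and $\Psi=\Psi_\lambda$, with $T=\infty$ and
any sufficiently large $\lambda$.

If the mobility matrix is symmetric, then $A=Q^{-1}\diag(\sigma_i)Q$ with
$\sigma_i>0$, and $k_\lambda=Q^{-1}\diag(k_\lambda^{\sigma_i})Q$, where
$k_\lambda^\sigma$ is the unique solution of
\begin{equation}\label{eq:goursat}
  k_{xx}-k_{yy}=\frac\lambda\sigma k\quad(0<y<x),\qquad k_y(x,0)=0,\qquad
  k(x,x)=-\frac{\lambda x}{2\sigma}.
\end{equation}
Thus, in the coordinates $z=Qu$, the feedback is that of~\cite[Theorem 2]{CEH}.
\end{theorem}

\begin{theorem}\label{thm:finite}
Assume (A) and let $0<T<\infty$. Then $(\bu,\be)$ is stabilizable in time $T$.
More precisely, let $\mu>0$, $\Theta(t,w)=-\mu s(t)^2w$ and $\Psi=\Psi_\lambda$
with $\lambda$ sufficiently large. Then, for $t<T$,
\[
  \|u(t)\|_{L^2}\leq C_\lambda\, e^{-\mu Tt/(T-t)}\|u^0\|_{L^2},\qquad
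  \delta e(t)=e^{-\mu Tt/(T-t)}\delta e_0,
\]
and both $u(t)$ and $\delta e(t)$ vanish for $t\geq T$.
\end{theorem}

\section{Backstepping approach}\label{sec:back}

From here on $T\in(0,\infty]$ is fixed and \eqref{eq:coercive} holds. The
constants $C$ and $C_0$ depend only on $A$, $\be_0$, $\bv$ and $T$.

\subsection{Backstepping transformation}

For $0\le t<T$, introduce the matrices
\[
  p(t,x)=\tfrac12s^{3/2}xA^{-1}e^{\kappa sx^2A^{-1}/4},\qquad
  q(t,x)=s^{1/2}e^{-\kappa sx^2A^{-1}/4}.
\]
All their values and derivatives commute with each other and with $A$.
Differentiating gives
\[
  p_t=Ap_{xx}=\big(\tfrac32\kappa s+\tfrac14\kappa^2s^2x^2A^{-1}\big)p,\qquad
  q_t=-Aq_{xx}=\big(\tfrac12\kappa s-\tfrac14\kappa^2s^2x^2A^{-1}\big)q .
\]
Thus $p$ solves the forward equation and $q$ the backward one. Moreover,
\begin{equation}\label{eq:pq}
  p(t,0)=0,\qquad q_x(t,0)=0,\qquad 2A(pq)_x=\tau'I .
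\end{equation}
The generator of the transformation is the bounded operator $N=N(t)$ on
$L^2(0,\be(t))^n$ given by
\[
  Nf(x)=p(t,x)\int_0^xq(t,y)f(y)\,dy .
\]
For $T=\infty$ and $A=1$ it is the operator in \eqref{eq:ccr}. The backstepping
transformation is $e^{\lambda N}$, and its inverse is $e^{-\lambda N}$.

\subsection{Target problem}

We will put the damping into a scalar factor $e^{\lambda\tau}$. The target is
then simply \eqref{eq:lin} with zero flux, for which
Appendix~\ref{app:target} gives the usual energy estimate.

\begin{proposition}\label{prop:target}
For every $g^0\in L^2(0,\be_0)^n$ and $S<\infty$ there is exactly one $g$ with
$(g,0)\in X_S$ and $g(0)=g^0$. It satisfies
\[
  \|g(t)\|_{L^2}^2+2c\iint_{U_t}|g_x|^2\leq\|g^0\|_{L^2}^2,\qquad 0\le t\le S .
\]
\end{proposition}

By uniqueness, these solutions are the restrictions of one function $g$ defined
for all $t\geq0$.

\subsection{Kernel and expression of the feedback}

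Summing the exponential series produces the kernel \eqref{eq:kernel}, the
feedback \eqref{eq:feedback} and the estimates.

\begin{proposition}\label{prop:kernel}
For $t<T$ and $\lambda\in\R$,
\begin{equation}\label{eq:volterra}
  e^{\lambda N}f(x)=f(x)-\int_0^xk_\lambda(t;x,y)f(y)\,dy,\qquad
  \Psi_\lambda(t,f)=B(f-e^{\lambda N}f),
\end{equation}
where $f\in L^2$ in the first formula and $f\in H^1$ in the second. There is
$C_0$ such that, for $|\lambda|\geq1$ and
$E_\lambda(t)=\exp\big(C_0\sqrt{|\lambda|}\,(1+\tau(t))\big)$,
\begin{equation}\label{eq:bounds}
  \|e^{\lambda N}f\|_{L^2}\leq E_\lambda(t)\|f\|_{L^2},\qquad
  \|e^{\lambda N}f\|_{H^1}+|\Psi_\lambda(t,f)|\leq E_\lambda(t)\|f\|_{H^1}.
\end{equation}
\end{proposition}

\subsection{Main auxiliary results}

Let $S<T$. Since $(Nu)_x=p_x\int_0^xqu+pqu$ contains no derivative of $u$, the
trace inequality shows that
\[
  \cN(u,\psi)=(Nu,BNu)
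\]
is a bounded operator on $Y_S$. It commutes with multiplication by $\tau(t)$. The
next lemma is the general form of \eqref{eq:ccr}.

\begin{lemma}\label{lem:key}
For $S<T$, the operator $\tau+\cN$ maps $X_S$ into itself.
\end{lemma}

\begin{corollary}\label{cor:group}
For $S<T$ and $\lambda\in\R$, the map
\[
  \cT_\lambda(u,\psi)=e^{\lambda\tau}\big(e^{\lambda N}u,\ \psi-\Psi_\lambda u\big)
\]
is an automorphism of $X_S$, with inverse $\cT_{-\lambda}$.
\end{corollary}

\begin{proof}
We have $\cN^m(u,\psi)=(N^mu,BN^mu)$ for $m\geq1$. As $BN$ is bounded, summing
and using \eqref{eq:volterra} gives
$e^{\lambda\cN}(u,\psi)=(e^{\lambda N}u,\psi-\Psi_\lambda u)$. So
$\cT_\lambda=e^{\lambda(\tau+\cN)}$, and by Lemma~\ref{lem:key} this is the
exponential of a bounded operator on the Banach space $X_S$.
\end{proof}

The last lemma, proved in Appendix~\ref{app:weak}, translates between energy
solutions and Definition~\ref{def:weak}.

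\begin{lemma}\label{lem:weak}
Let $\Psi$ be admissible on $[0,T)$, with $K_l$ smooth on $[0,T)$.
\begin{itemize}
  \item[i)] If $(u,\Psi u)\in X_S$ for all $S<\infty$ and
  $\|u\|_{H^1}+|\Psi u|\in L^2(\R_+)$, then $u$ is a weak solution with datum
  $u(0)$.
  \item[ii)] If $u$ is a weak solution with datum $u^0$, then $u(0)=u^0$ and
  $(u,\Psi u)\in X_S$ for all $S<T$.
\end{itemize}
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:kernel}}

The matrix $R$ in \eqref{eq:kernel} equals $\int_y^x(pq)(t,\xi)\,d\xi$. By
induction and Fubini's theorem, $N^{m+1}$ is therefore the Volterra operator with
kernel $p(t,x)q(t,y)R^m/m!$. Hence $I-e^{\lambda N}$ has kernel
\[
  -\lambda\,p(t,x)q(t,y)\Phi(\lambda R)=k_\lambda(t;x,y).
\]
This is the first formula in \eqref{eq:volterra}. The second follows from
\begin{equation}\label{eq:deriv}
  (f-e^{\lambda N}f)_x=k_\lambda(t;x,x)f(x)
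  +\int_0^x\partial_xk_\lambda(t;x,y)f(y)\,dy .
\end{equation}

For the estimates, observe that
\[
  s=1+\kappa\tau,\qquad s\be=\be_0+(\bv+\kappa\be_0)\tau,\qquad
  \kappa\be\leq\bv+\kappa\be_0 .
\]
So for $0\leq y\le x\leq\be(t)$, each of $s$, $x$, $sx$ and $\kappa sx^2$ is at
most $C(1+\tau)$. It follows that $|p|+|p_x|+|q|\leq e^{C(1+\tau)}$ on
$[0,\be(t)]$, and that $|R|+|R_x|\leq C(1+\tau)^2$. Both $|\Phi(Z)|$ and
$|\Phi'(Z)|$ are at most $\sum_m|Z|^m/(m!)^2\leq e^{2\sqrt{|Z|}}$. Consequently
\[
  |k_\lambda|+|\partial_xk_\lambda|\leq e^{C\sqrt{|\lambda|}(1+\tau)}
  \qquad\text{for }|\lambda|\geq1 .
\]
Insert this in \eqref{eq:volterra}, \eqref{eq:deriv} and \eqref{eq:feedback}. The
Cauchy--Schwarz and trace inequalities, with $\be\leq C(1+\tau)$, give
\eqref{eq:bounds}. \qed

\subsection{Proof of Lemma~\ref{lem:key}}

Let $(u,\psi)\in X_S$ and $F(t,x)=\int_0^xqu\,dy$, so that $Nu=pF$. Given
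$\varphi\in C_c^\infty(U_S)$, put $\phi(t,x)=\int_x^\infty\varphi(t,y)\,dy$ and
test with $w=q^{\top}\phi$. We use $q_t=-Aq_{xx}$ and then integrate by parts
in~$x$:
\[
  0=\iint_{U_S}\big(qu\cdot\phi_t-A(q_xu)_x\cdot\phi+Aqu_x\cdot\varphi\big)
   =\iint_{U_S}\big(F\cdot\varphi_t+A(qu_x-q_xu)\cdot\varphi\big).
\]
There are no boundary terms, because $F$ and $q_x$ vanish at $x=0$ and $\phi$
vanishes near the other three sides of $U_S$. Thus
\[
  F_t=A(qu_x-q_xu),\qquad F_x=qu,\qquad F_{xx}=qu_x+q_xu .
\]
These all belong to $L^2(U_S)$, and $PF=-2Aq_xu$. By $Pp=0$ and \eqref{eq:pq},
\[
  P(Nu)=p\,PF-2Ap_xF_x=-2A(pq)_xu=-\tau'u,\qquad (Nu)_x(t,0)=0 .
\]

Now let $w$ be smooth and vanish near $t=S$. Since $Nu\in H^1(U_S)$ and
$(Nu)_{xx}\in L^2(U_S)$, Green's formula applies and gives
\[
  b(Nu,BNu;w)=-\iint_{U_S}P(Nu)\cdot w=\iint_{U_S}\tau'u\cdot w .
\]
On the other hand,
\[
  b(\tau u,\tau\psi;w)=b(u,\psi;\tau w)-\iint_{U_S}\tau'u\cdot w
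  =-\iint_{U_S}\tau'u\cdot w .
\]
The sum is zero, so $(\tau+\cN)(u,\psi)\in X_S$. \qed

\subsection{Proof of Theorems~\ref{thm:exp} and \ref{thm:finite}}

In both theorems $\Theta(t,w)=-\mu\tau'(t)w$, so
$\delta e(t)=e^{-\mu\tau(t)}\delta e_0$ for $t<T$. This settles the thickness.
For the composition, take any $\lambda\geq1$ such that
\[
  \lambda-C_0\sqrt\lambda\geq\mu .
\]

\noindent\textbf{Step 1 (the closed loop).}
Let $g$ be given by Proposition~\ref{prop:target} with $g^0=e^{\lambda N(0)}u^0$,
and let $S<T$. A pair $(u,\psi)\in X_S$ satisfies $\psi=\Psi_\lambda u$ and
$u(0)=u^0$ exactly when $\cT_\lambda(u,\psi)$ has zero flux and initial value
$g^0$, that is, when $\cT_\lambda(u,\psi)=(g,0)$. By Corollary~\ref{cor:group}
there is exactly one such pair:
\[
  (u,\psi)=\cT_{-\lambda}(g,0)
  =e^{-\lambda\tau}\big(e^{-\lambda N}g,\ -\Psi_{-\lambda}g\big).
\]
This formula does not depend on $S$, and defines $(u,\psi)$ on $[0,T)$.

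\medskip
\noindent\textbf{Step 2 (decay).}
The choice of $\lambda$ gives
$e^{-\lambda\tau}E_{-\lambda}\leq e^{C_0\sqrt\lambda}e^{-\mu\tau}$. By
\eqref{eq:bounds} and Proposition~\ref{prop:target},
\begin{equation}\label{eq:decay}
  \|u(t)\|_{L^2}\leq e^{2C_0\sqrt\lambda}e^{-\mu\tau(t)}\|u^0\|_{L^2},
\end{equation}
which is the estimate claimed in each theorem. Likewise, since $\tau(t)\geq t$,
\[
  \|u(t)\|_{H^1}+|\psi(t)|\leq e^{C_0\sqrt\lambda}e^{-\mu t}\|g(t)\|_{H^1},
\]
and the right-hand side is in $L^2(\R_+)$ by Proposition~\ref{prop:target}.

By Lemma~\ref{lem:weak}\,ii) and Step~1, every weak solution equals $u$ on
$[0,T)$. If $T=\infty$, then $u$ is a weak solution by Lemma~\ref{lem:weak}\,i).
This proves Theorem~\ref{thm:exp}, apart from the comparison with
\eqref{eq:goursat}, which is made in Appendix~\ref{app:kernel}.

\medskip
\noindent\textbf{Step 3 (continuation by zero when $T<\infty$).}
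Extend $u$ and $\psi$ by zero for $t\geq T$. By Step~2, $(u,\psi)\in Y_S$ for all
$S$. Let $\eta_\varepsilon(t)\in[0,1]$ be smooth, equal to $0$ for
$|t-T|\leq\varepsilon$ and to $1$ for $|t-T|\geq2\varepsilon$, with
$|\eta_\varepsilon'|\leq2/\varepsilon$. For $f,w\in C([0,S];L^2)$ with $S\ge T$,
\begin{equation}\label{eq:cut}
  f(T)=0\quad\Longrightarrow\quad
  \iint_{U_S}|\eta_\varepsilon'\,f\cdot w|\to0\quad\text{as }\varepsilon\to0 .
\end{equation}
For smooth $w$ vanishing near $t=S$, Step~1 gives
$b(u,\psi;\eta_\varepsilon w)=0$. By \eqref{eq:cut}, the limit is
$b(u,\psi;w)=0$. So $u$ is a weak solution by Lemma~\ref{lem:weak}\,i).

The difference $d$ of two weak solutions vanishes on $[0,T]$. If $w$ is a test
function for the zero feedback, then $\mathbf 1_{\{t>T\}}\eta_\varepsilon w$ is
one for $\Psi_\lambda$. Letting $\varepsilon\to0$ and using \eqref{eq:cut}, we see
that $d$ is a weak solution with zero feedback and zero datum. The zero feedback
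is admissible on $[0,\infty)$, so Lemma~\ref{lem:weak}\,ii) and
Proposition~\ref{prop:target} give $d=0$. The closed loop is thus well posed.
Stability and convergence follow from \eqref{eq:decay}, and
Theorem~\ref{thm:finite} is proved. \qed

\section*{Conclusion and perspectives}

Both stabilization theorems of~\cite{CEH} follow from the fact that $\tau+\cN$
preserves solutions, with $\tau=t$ or $\tau=Tt/(T-t)$. Only functions of $A$
enter the construction. It therefore covers non-symmetric mobilities and
non-diagonalizable diffusion matrices, a case left open in the conclusion
of~\cite{CEH}. It does rely on the coefficients being constant in space, whereas
the energy method for the kernels in~\cite{CN} allows variable ones. The
nonlinear system is not treated here.

\appendix

\section{Weak solutions and energy solutions}\label{app:weak}

We prove Lemma~\ref{lem:weak}. Write $\psi=\Psi u$. If $u\in L^2(0,S;H^1)$ and
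$w$ is a test function as in Definition~\ref{def:weak}, then $w\in H^1(U_S)$, and
\eqref{eq:dual} gives, for almost every $t$,
\[
  \int_0^{\be(t)}u\cdot A^{\top}w_{xx}\,dx
  =K_l(t)u(t,\be(t))\cdot w(t,\be(t))-\int_0^{\be(t)}Au_x\cdot w_x\,dx .
\]
Hence, when $(u,\psi)\in Y_S$, the identity \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:equiv}
  b(u,\psi;w)=\int_0^{\be_0}(u(0)-u^0)\cdot w(0,\cdot).
\end{equation}

i) By \eqref{eq:equiv}, only the condition on $u_t$ remains. For smooth $w$
compactly supported in time, and not necessarily zero on the lateral boundary, the
relation $b(u,\psi;w)=0$ gives
\begin{align*}
  \langle u_t,w\rangle
  &:=-\iint u\cdot w_t-\bv\int(u\cdot w)(t,\be(t))\,dt\\
  &\phantom{:}=-\iint Au_x\cdot w_x
  +\int\big(\psi(t)-\bv u(t,\be(t))\big)\cdot w(t,\be(t))\,dt .
\end{align*}
This form is bounded on $L^2(\R_+;H^1)$, by the hypothesis and the trace
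inequality.

ii) Let $S<T$. Compactly supported test functions give $u_t=Au_{xx}$ in
$\mathcal D'(U_S)$. The condition on $u_t$, with the Poincar\'e inequality and
the Riesz theorem, gives $u_t=f_x$ for some $f\in L^2(U_S)$. So the $L^2$
function $Au-\int_0^xf$ is affine in $x$ for almost every $t$, and its
coefficients lie in $L^2(0,S)$. Therefore $u\in L^2(0,S;H^1)$ and
$(u,\psi)\in Y_S$, and \eqref{eq:equiv} holds for test functions satisfying
\eqref{eq:dual}.

To remove this restriction, let $w$ be smooth and vanish near $t=S$. Fix a scalar
$\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$. For
$\varepsilon<\be_0$, the smooth function
\[
  w_\varepsilon=w-\varepsilon\chi\Big(\frac x\varepsilon\Big)w_x(t,0)
  +\varepsilon\chi\Big(\frac{x-\be(t)}\varepsilon\Big)
  \big((A^{\top})^{-1}K_l^{\top}w-w_x\big)(t,\be(t))
\]
satisfies \eqref{eq:dual}. The corrections are bounded in $C^1$ and supported on
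a set of measure $O(\varepsilon)$, so $w_\varepsilon\to w$ in $H^1(U_S)$. Thus
\eqref{eq:equiv} holds for $w$, and by density for all $w\in H^1(U_S)$ with
$w(S,\cdot)=0$. Finally, take $w=(1-t/\varepsilon)_+w_0(x)$ with $w_0$ smooth. The
left-hand side of \eqref{eq:equiv} tends to $0$ with $\varepsilon$, because $u$ is
continuous at $t=0$. Hence $u(0)=u^0$ and $(u,\psi)\in X_S$. \qed

\section{Analysis of the target problem}\label{app:target}

We use Lions' theorem (\cite[Theorem 10.9]{Bre}, \cite[Chapter 3]{LM}). Let
$V\subset\mathcal H\subset V'$ be separable Hilbert spaces with dense continuous
embeddings. Let $a(t;\cdot,\cdot)$, $0\le t\le S$, be uniformly bounded bilinear
forms on $V$, measurable in $t$, with
$a(t;W,W)\geq\nu\|W\|_V^2-\beta\|W\|_{\mathcal H}^2$ for some $\nu>0$ and
$\beta\in\R$. Then for each initial value in $\mathcal H$, the equation
$G'+a(t;G,\cdot)=0$ has a unique solution
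$G\in C([0,S];\mathcal H)\cap L^2(0,S;V)$ with $G'\in L^2(0,S;V')$. It satisfies
$\frac d{dt}\|G\|_{\mathcal H}^2=-2a(t;G,G)$.

To prove Proposition~\ref{prop:target}, make the $L^2$-isometric substitution
$G(t,\xi)=\be(t)^{1/2}g(t,\be(t)\xi)$, and substitute the test functions in the
same way. The condition $(g,0)\in X_S$ becomes $G'+a(t;G,\cdot)=0$ in the class
above, with $V=H^1(0,1)^n$, $\mathcal H=L^2(0,1)^n$ and
\[
  a(t;G,W)=\frac1{\be^2}\int_0^1AG_\xi\cdot W_\xi\,d\xi
  +\frac\bv\be\int_0^1G\cdot\big(\xi W_\xi+\tfrac12W\big)\,d\xi .
\]
For $W=G$ the last integral is $\frac12|G(1)|^2$. By \eqref{eq:coercive},
\[
  a(t;G,G)\geq c\,\be^{-2}\|G_\xi\|_{L^2(0,1)}^2=c\|g_x\|_{L^2}^2 .
\]
Lions' theorem now gives existence, uniqueness and the estimate. \qed

\section{The kernel problem}\label{app:kernel}

This appendix serves only to recognize the feedback of~\cite{CEH}. If the
mobility matrix $AH^{-1}$ is symmetric, then
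$H^{1/2}AH^{-1/2}=H^{1/2}(AH^{-1})H^{1/2}$ is symmetric, and it is positive
definite by (A). So $A=Q^{-1}\diag(\sigma_i)Q$ with $\sigma_i>0$. For $T=\infty$,
formula \eqref{eq:kernel} reads $k_\lambda=Q^{-1}\diag(k_\lambda^{\sigma_i})Q$,
where
\[
  k_\lambda^\sigma(x,y)=-\tfrac12\alpha x\,\Phi(Z),\qquad
  \alpha=\lambda/\sigma,\quad Z=\tfrac14\alpha(x^2-y^2).
\]
The boundary conditions in \eqref{eq:goursat} are immediate. The series for
$\Phi$ gives $Z\Phi''+2\Phi'=\Phi$, whence
\[
  (\partial_x^2-\partial_y^2)\big(x\Phi(Z)\big)
  =\alpha x\big(Z\Phi''(Z)+2\Phi'(Z)\big)=\alpha x\,\Phi(Z).
\]
Thus $k_\lambda^\sigma$ solves \eqref{eq:goursat}.

Let $d$ be the difference of two solutions, either classical or weak in the sense
of~\cite[Definition 6]{CEH}. It is continuous, lies in $H^1$ of bounded triangles,
vanishes on the diagonal, and satisfies
\[
  \iint_{0<y<x}(d_y\varphi_y-d_x\varphi_x-\alpha d\varphi)=0
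\]
for all products $\varphi=\varphi_1(x)\varphi_2(y)$ with
$\varphi_i\in C_c^\infty(\R)$. Extend $d$ evenly in $y$, and by zero to
$\{x<|y|\}$. Then $d_{xx}-d_{yy}=\alpha d$ in $\mathcal D'(\R^2)$. By d'Alembert's
formula, $m(x)=\sup_y|d(x,y)|$ satisfies
$m(x)\leq|\alpha|\int_0^x(x-\xi)m(\xi)\,d\xi$, and Gronwall's lemma gives $d=0$.
\qed

\end{document}
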